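\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30truemm]{geometry}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title[Solvability and counting in Piatetski-Shapiro sequences]{Solvability and counting for two-variable linear equations in Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D04; Secondary 11K55, 11J83}
\keywords{Piatetski-Shapiro sequence, Diophantine approximation, asymptotic formula, Hausdorff dimension}

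\begin{document}

\begin{abstract}
Let $\PS(\alpha)=\{\lfloor n^\alpha\rfloor\colon n\in\N\}$ for non-integral $\alpha>1$, and let $y=ax+b$ with $a\notin\{0,1\}$ be any equation having infinitely many solutions in $\N$. For every $1<\alpha<2$, we prove that it has infinitely many solutions in $\PS(\alpha)$ if and only if $-1<b<a$ or $a^{1/\alpha}$ is irrational. For $2\le s<t$, the exponents $\alpha\in(s,t)$ giving infinitely many solutions form a set of Hausdorff dimension $2/s$, even if this is required of all such equations at once. These results remove the hypothesis $0\le b<a$ from a theorem of Saito. We also determine exactly for which $\alpha\in(1,2)$ the number of solutions obeys the expected asymptotic formula, which answers a question of Glasscock. For systems of $d$ equations, we show that the threshold for almost every exponent is $1+1/d$.
\end{abstract}

\maketitle

\section{Introduction}

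We write $\lfloor x\rfloor$ and $\{x\}$ for the integer and fractional parts of a real number $x$. Throughout, $\alpha>1$ is not an integer, and $\PS(\alpha)=\{\lfloor n^\alpha\rfloor\colon n\in\N\}$ is the set of terms of the \textit{Piatetski-Shapiro sequence} with exponent $\alpha$. An equation, or a system of equations, is \textit{solvable} in $X\subseteq\N$ if it has infinitely many solutions whose entries are distinct elements of $X$. Our subject is the equation
\begin{equation}\label{eq:main}
y=ax+b.
\end{equation}
We call it \textit{admissible} if $a\notin\{0,1\}$ and it is solvable in $\N$. In this case $a$ and $b$ are rational and $a>0$.

Glasscock \cite{G17,G20} proved that an admissible equation is solvable in $\PS(\alpha)$ for almost every $\alpha<2$ and for almost no $\alpha>2$. Under the hypothesis $0\le b<a$, Saito \cite[Theorem~1.1]{S22} proved solvability for every $\alpha\in(1,2)$, and showed that the solvable exponents in $(s,t)$ have Hausdorff dimension $2/s$ when $2<s<t$. Exchanging $x$ and $y$ extends this to $-1<b<a$, but not to an equation such as $y=2x+2$. For equations with more variables, see \cite{MS,S26,Y}. Our first theorem covers every $b$.

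\begin{theorem}\label{thm:solv}
Let $y=ax+b$ be admissible.
\begin{enumerate}
\item[(i)] For every $1<\alpha<2$, the equation is solvable in $\PS(\alpha)$ if and only if $-1<b<a$ or $a^{1/\alpha}\notin\Q$.
\item[(ii)] For all $2\le s<t$,
\[
\Haus\{\alpha\in(s,t)\colon y=ax+b\text{ is solvable in }\PS(\alpha)\}=2/s.
\]
The set of $\alpha\in(s,t)$ for which every admissible equation is solvable in $\PS(\alpha)$ also has dimension $2/s$.
\end{enumerate}
\end{theorem}

For example, $y=2x+2$ has only finitely many solutions in $\PS(\alpha)$ for $\alpha=\log2/\log(3/2)=1.709\ldots$. So ``almost every'' cannot be replaced by ``every'' in \cite{G20}, and (i) lists all the exceptions below $2$. Part (ii) also relaxes the conditions on the coefficients in the dimension bound of \cite[Corollary~1.3]{S22}.

\begin{corollary}
If $k_1,k_2,k_3\in\N$ are not all equal and $2\le s<t$, then
\[
\Haus\{\alpha\in(s,t)\colon k_1x+k_2y=k_3z\text{ is solvable in }\PS(\alpha)\}\ge2/s.
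\]
\end{corollary}

To see this, assume by symmetry that $k_1\ne k_3$. Each $\PS(\alpha)$ contains a multiple $y_0$ of $k_3$, since $(n^\alpha/k_3)_n$ is uniformly distributed modulo $1$. The equation $z=(k_1/k_3)x+k_2y_0/k_3$ is admissible, so the last assertion of Theorem~\ref{thm:solv} applies.

We turn to the number of solutions. Put
\[
R(N)=\#\{n\in\N\colon n\le N,\ a\lfloor n^\alpha\rfloor+b\in\PS(\alpha)\}.
\]
Glasscock \cite[Question~3]{G17} asked whether the number of solutions is asymptotic to a constant multiple of $N^{2-\alpha}$ for almost all, or for all, $\alpha\in(1,2)$. (He bounds the indices of both $x$ and $y$ by $N$, which affects only the constant.) The answer is yes for almost all $\alpha$ and no for all $\alpha$, and there is an exact criterion.

\begin{theorem}\label{thm:count}
Let $y=ax+b$ be admissible, let $c$ be the denominator of $a$, and let $1<\alpha<2$. Then $R(N)/N^{2-\alpha}$ has a finite positive limit if and only if
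\begin{equation}\label{eq:D1}
\lim_{q\to\infty}q^{1/(\alpha-1)}\|qa^{1/\alpha}\|=\infty,
\end{equation}
where $\|\cdot\|$ is the distance to $\Z$, and in that case
\[
R(N)\sim\frac{a^{1/\alpha-1}}{c\,\alpha(2-\alpha)}\,N^{2-\alpha}.
\]
Condition \eqref{eq:D1} holds for almost every $\alpha$, and for every rational $\alpha$ with $a^{1/\alpha}\notin\Q$. For $1\le s<t\le2$, the set of $\alpha\in(s,t)$ for which it fails has Hausdorff dimension $2-2/t$. If $-1<b<a$, then $R(N)\gg N^{2-\alpha}$ as $N\to\infty$ for every $\alpha\in(1,2)$.
\end{theorem}

Theorem~\ref{thm:solv} comes from a statement about each individual exponent. Let $J=(b-a,b+1)$ and $J^*=\bigcup_{r>0}rJ$. Thus $J^*$ is $\R$, $(0,\infty)$ or $(-\infty,0)$ according as $-1<b<a$, $b\ge a$ or $b\le-1$. Consider the pairs $(p,q)\in\N^2$, not necessarily coprime, with $p/q-a^{1/\alpha}\in J^*$. Let $\mu(\alpha)$ be the supremum of all $\gamma$ such that $|p/q-a^{1/\alpha}|\le q^{-\gamma}$ for infinitely many of these pairs. Let $\nu(\alpha)$ be the lower limit of $q^\alpha|p/q-a^{1/\alpha}|$ over these pairs as $q\to\infty$.

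\begin{theorem}\label{thm:exp}
Let $y=ax+b$ be admissible.
\begin{enumerate}
\item[(i)] The equation is solvable in $\PS(\alpha)$ if $\mu(\alpha)>\alpha$, and is not solvable if $\mu(\alpha)<\alpha$. Whenever $\alpha\le\mu(\alpha)\le\infty$,
\begin{equation}\label{eq:limsup}
\limsup_{N\to\infty}\frac{\log(1+R(N))}{\log N}=\max\Bigl(2-\alpha,\ 1-\frac{\alpha}{\mu(\alpha)}\Bigr).
\end{equation}
\item[(ii)] Every non-empty open subinterval of $(2,\infty)$ contains an $\alpha$ with $\nu(\alpha)=0$ for which the equation is not solvable in $\PS(\alpha)$, and an $\alpha$ with $0<\nu(\alpha)<\infty$ for which it is solvable. Both satisfy $\mu(\alpha)=\alpha$.
\end{enumerate}
\end{theorem}

We give no criterion in the boundary case $\mu(\alpha)=\alpha$, which occurs only for $\alpha>2$. Part (ii) disproves the natural candidates, since $\nu(\alpha)=0$ is neither sufficient nor necessary for solvability.

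Finally, we consider systems
\begin{equation}\label{eq:system}
y_i=a_ix+b_i\qquad(1\le i\le d),
\end{equation}
for which $R(N)$ counts the $n\le N$ with $a_i\lfloor n^\alpha\rfloor+b_i\in\PS(\alpha)$ for all $i$.

\begin{theorem}\label{thm:sys}
Let $a_1,\dots,a_d\notin\{0,1\}$ be distinct, and let \eqref{eq:system} be solvable in $\N$. Let $c$ be the least common denominator of the $a_i$, and put $\theta_i=a_i^{1/\alpha}$, $\theta=(\theta_1,\dots,\theta_d)$ and $\kappa=1-d(\alpha-1)$.
\begin{enumerate}
\item[(i)] Let $1<\alpha<1+1/d$, and let $1,\theta_1,\dots,\theta_d$ be linearly independent over $\Q$. Then $R(N)/N^\kappa$ has a finite positive limit if and only if
\begin{equation}\label{eq:D}
|h|^{1/(\alpha-1)}\|h\cdot\theta\|\to\infty\qquad(h\in\Z^d,\ |h|\to\infty).
\end{equation}
The limit is then $\mathfrak c=(a_1\cdots a_d)^{1/\alpha-1}/(c\,\alpha^d\kappa)$.
\item[(ii)] For almost every $\alpha$, and for every rational $\alpha$ such that $1,\theta_1,\dots,\theta_d$ are linearly independent over $\Q$, we have $R(N)\sim\mathfrak cN^\kappa$ if $\alpha<1+1/d$, while $R(N)$ is bounded if $\alpha>1+1/d$.
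\item[(iii)] If some $u\in[0,1)$ satisfies $b_i\le a_iu<b_i+1$ for all $i$, then $R(N)\gg N^\kappa$ as $N\to\infty$ for every $1<\alpha<1+1/d$.
\end{enumerate}
\end{theorem}

In particular, for $k\ge2$ the set $\PS(\alpha)$ contains $\{x,2x,\dots,kx\}$ for infinitely many $x$ whenever $\alpha<k/(k-1)$, and this fails for almost every larger $\alpha$. For $k=3$, solvability for almost every $\alpha<3/2$ was suggested in \cite[Section~5, item~(iv)]{G17}.

The reduction to a Diophantine inequality together with a condition on $\{n^\alpha/c\}$ is due to Glasscock \cite{G17}. Saito \cite{S22} met the second condition by applying a derivative test along the multiples of one good approximation to $a^{1/\alpha}$. We build on both ideas, but use all solutions of the inequality. These are the points of a lattice in a box, and we rescale the lattice in the way familiar from \cite{KM}. The main step is a dichotomy: at each scale, either $n^\alpha/c$ equidistributes along a short lattice vector, or some smaller scale carries many more lattice points.

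\begin{notation}
We write $\N=\{1,2,\dots\}$ and $\mathrm e(x)=e^{2\pi\sqrt{-1}x}$, and $|\cdot|$ is the maximum norm on vectors. The symbols $O$, $\ll$, $\asymp$ have their usual meaning. Their constants may depend on $\alpha$, on the equations, and on auxiliary parameters that have been fixed.
\end{notation}

\section{Preparations}

For real numbers $x_1,\dots,x_L$, the \textit{discrepancy} is
\[
\mathcal D((x_j)_{j=1}^L)=\sup_{0\le u<u'\le1}\Bigl|\frac{\#\{j\le L\colon\{x_j\}\in[u,u')\}}{L}-(u'-u)\Bigr|.
\]
The Erd\H os--Tur\'an inequality \cite[Chapter~2, Theorem~2.5]{KN} gives
\begin{equation}\label{eq:ET}
\mathcal D((x_j)_{j=1}^L)\ll\frac1L+\sum_{h=1}^L\frac1{hL}\Bigl|\sum_{j=1}^L\mathrm e(hx_j)\Bigr|.
\end{equation}
We also recall that $(An^\alpha)_n$ is uniformly distributed modulo $1$ for each $A\ne0$ \cite[Chapter~1, Theorem~3.5]{KN}. Our sums will be very short, and we estimate them by the following derivative test.

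\begin{lemma}[Heath-Brown {\cite[Theorem~1]{HB}}]\label{lem:HB}
Let $k\ge3$. Let $f\colon[0,L]\to\R$ be $k$ times continuously differentiable, with $0<\lambda\le|f^{(k)}|\le A\lambda$. Then, for every $\epsilon>0$,
\[
\sum_{j\le L}\mathrm e(f(j))\ll_{A,k,\epsilon}L^{1+\epsilon}\bigl(\lambda+L^{-1}+L^{-2}\lambda^{-2/k}\bigr)^{1/(k(k-1))}.
\]
\end{lemma}

Hausdorff dimension is preserved by locally bi-Lipschitz maps, such as $\alpha\mapsto a^{1/\alpha}$ for $0<a\ne1$. Hence Jarn\'ik's theorem \cite[Theorem~10.3]{F} implies that, for $\gamma\ge2$,
\begin{equation}\label{eq:Jarnik}
\Haus\{\alpha>1\colon|a^{1/\alpha}-p/q|\le q^{-\gamma}\text{ for infinitely many }(p,q)\in\N^2\}\le2/\gamma.
\end{equation}
Lower bounds will come from the next lemma.

\begin{lemma}[{\cite[Example~4.6]{F}}]\label{lem:Fal}
Let $E_0\supseteq E_1\supseteq\cdots$ be finite unions of disjoint compact intervals whose maximal length tends to $0$. Suppose that each interval of $E_{k-1}$ contains at least $m_k\ge2$ intervals of $E_k$, separated by gaps of length at least $\epsilon_k$, where $0<\epsilon_{k+1}<\epsilon_k$. Then
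\[
\Haus\bigcap_kE_k\ge\liminf_{k\to\infty}\frac{\log(m_1\cdots m_{k-1})}{-\log(m_k\epsilon_k)}.
\]
\end{lemma}

A vector $\theta\in\R^d$ is \textit{not very well approximable} if, for every $\epsilon>0$, the inequalities
\[
\|h\cdot\theta\|\le|h|^{-d-\epsilon}\qquad\text{and}\qquad\max_i\|n\theta_i\|\le n^{-1/d-\epsilon}
\]
have only finitely many solutions $h\in\Z^d\setminus\{0\}$ and $n\in\N$, respectively. The two requirements are equivalent by Khintchine's transference principle.

\begin{theorem}\label{thm:VWA}
\textup{(i) (Kleinbock and Margulis \cite{KM})} If $f_1,\dots,f_d$ are real analytic on an open interval and $1,f_1,\dots,f_d$ are linearly independent over $\R$, then $(f_1(\alpha),\dots,f_d(\alpha))$ is not very well approximable for almost every $\alpha$.

\textup{(ii) (Schmidt \cite{Sch}; Roth for $d=1$)} If $\theta_1,\dots,\theta_d$ are real algebraic numbers and $1,\theta_1,\dots,\theta_d$ are linearly independent over $\Q$, then $\theta$ is not very well approximable.
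\end{theorem}

\section{Lemmas}

We need three lemmas, concerning discrepancy, lattice points and Hausdorff dimension.

\begin{lemma}\label{lem:disc}
Fix $A>0$, $C\ge3$ and $0<\eta\le1/(4C^2)$. There is $\delta>0$ such that, for large $M$ and $L=\lfloor M^\eta\rfloor$,
\[
\mathcal D\bigl((A(n+jq)^\alpha+\omega)_{j=1}^L\bigr)\ll M^{-\delta}
\]
uniformly for $M/2\le n\le M$, $M^{1-C\eta}\le q\le M^{1-2\eta}$ and $\omega\in\R$.
\end{lemma}

\begin{proof}
Write $q=M^{1-\sigma}$, so that $2\eta\le\sigma\le C\eta$, and let $k=\lceil\alpha/\sigma\rceil+1$. Then
\[
\sigma\le k\sigma-\alpha<2\sigma,\qquad4C\le k\le k_0:=\alpha/(2\eta)+2.
\]
For $1\le h\le L$ put $f(x)=h(A(n+xq)^\alpha+\omega)$. On $[0,L]$ we have $M/2\le n+xq\le2M$. Since $\alpha\notin\Z$ and $k\le k_0$, it follows that $|f^{(k)}|\asymp\lambda:=hM^{\alpha-k\sigma}$. Now $M^{-2C\eta}\le\lambda\le M^{-\eta}$, so $\lambda\le L^{-1}$ and $\lambda^{-2/k}\le M^\eta\ll L$. Lemma~\ref{lem:HB} gives
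\[
\sum_{j\le L}\mathrm e(f(j))\ll L^{1+\epsilon-1/(k(k-1))}\ll L^{1-1/k_0^2}
\]
for small $\epsilon$. The lemma follows from \eqref{eq:ET}.
\end{proof}

The following facts from the geometry of numbers are standard.

\begin{lemma}\label{lem:lat}
Let $\Gamma$ be a lattice in $\R^D$, and let $\beta(r)=\#\{v\in\Gamma\colon|v|\le r\}$. For $r>0$ and $T\ge1$:
\begin{enumerate}
\item[(i)] $\beta(Tr)\ll_DT^D\beta(r)$ and $\beta(1)\gg_D1/\det\Gamma$;
\item[(ii)] if $\beta(r)>1$, then $\beta(Tr)\ge T\beta(r)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking differences shows that a cube of side $r$ contains at most $\beta(r)$ lattice points. As $O_D(T^D)$ such cubes cover $[-Tr,Tr]^D$, the first bound follows. Taking $r=1$ and $T\to\infty$ gives the second.

If $\beta(r)>1$, some multiple $v'$ of a non-zero lattice vector of norm at most $r$ satisfies $2r<|v'|\le3r$. The cubes $jv'+[-r,r]^D$, for integers $0\le j\le(T-1)/3$, are disjoint and lie in $[-Tr,Tr]^D$. There are at least $T/4$ of them.
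\end{proof}

The next lemma is an instance of the large intersection phenomenon of \cite{F94}. We prove it by adapting the usual proof of Jarn\'ik's theorem.

\begin{lemma}\label{lem:cantor}
Let $U\subseteq(1,\infty)$ be a non-empty open interval and let $\gamma>2$. There is a set $E\subseteq U$ with $\Haus E\ge2/\gamma$ such that, for all $\alpha\in E$, all positive rationals $a\ne1$ and both $\sigma=\pm1$, the inequality
\[
0<\sigma(p/q-a^{1/\alpha})\le q^{-\gamma}
\]
has infinitely many solutions $(p,q)\in\N^2$.
\end{lemma}

\begin{proof}
Take a sequence $(a_k,\sigma_k)$ in which each pair $(a,\sigma)$ occurs infinitely often. Fix a compact interval $E_0\subseteq U$ of length $\ell_0>0$. Each map $f_k(\alpha)=a_k^{1/\alpha}$ is bi-Lipschitz on $E_0$.

Suppose that $E_{k-1}$ consists of finitely many intervals of length $\ell_{k-1}$, and let $Q_k$ be large. By the equidistribution of Farey fractions, the middle half of the $f_k$-image of each interval contains $\gg_{a_k,E_0}\ell_{k-1}Q_k^2$ reduced fractions $p/q$ with $q\le Q_k$. These are at least $Q_k^{-2}$ apart. For each of them, consider the interval of $\alpha$ on which
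\[
Q_k^{-\gamma}/2\le\sigma_k(p/q-f_k(\alpha))\le Q_k^{-\gamma}.
\]
By discarding and shortening some of these intervals we obtain $E_k$ such that each interval of $E_{k-1}$ contains $m_k$ intervals of length $\ell_k$, with gaps at least $\epsilon_k$, where
\[
m_k=\lceil\rho_k\ell_{k-1}Q_k^2\rceil,\qquad\ell_k=\rho_kQ_k^{-\gamma},\qquad\epsilon_k=\rho_kQ_k^{-2}.
\]
Here $\rho_k>0$ depends only on $a_k$ and $E_0$. We may therefore take $Q_k$ so large that $m_k\ge2$, $\epsilon_k<\epsilon_{k-1}$ and
\[
|\log\rho_k|+|\log\rho_{k+1}|+|\log\ell_{k-1}|+1\le(\log Q_k)/k.
\]
Then $\log m_{k-1}\sim2\log Q_{k-1}$ and $-\log(m_k\epsilon_k)\sim\gamma\log Q_{k-1}$. By Lemma~\ref{lem:Fal}, the set $E=\bigcap_kE_k$ has the required properties.
\end{proof}

\section{Key Propositions}

In this section we fix a system as in Theorem~\ref{thm:sys}; an admissible equation is the case $d=1$. We call $v=(n,m_1,\dots,m_d)\in\N^{1+d}$ a \textit{solution} if $\lfloor m_i^\alpha\rfloor=a_i\lfloor n^\alpha\rfloor+b_i$ for all $i$. Since $m\mapsto\lfloor m^\alpha\rfloor$ is injective, $R(N)$ is the number of solutions with $n\le N$.

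The integers $x$ for which all $a_ix+b_i$ are integers form one residue class $x_0$ modulo $c$. Put $z(v)=(m_i^\alpha-a_in^\alpha)_{i=1}^d$, and for $z\in\R^d$ define
\[
l(z)=\frac1c\max\Bigl(0,\max_i\frac{b_i-z_i}{a_i}\Bigr),\qquad r(z)=\frac1c\min\Bigl(1,\min_i\frac{b_i+1-z_i}{a_i}\Bigr).
\]
Let $I(z)=[l(z),r(z))$, which is empty if $l(z)\ge r(z)$, and let $w(z)$ be its length. The vector $v$ is a solution exactly when $\lfloor n^\alpha\rfloor\equiv x_0\pmod c$ and $0\le z_i(v)+a_i\{n^\alpha\}-b_i<1$ for all $i$. The congruence says that $\{(n^\alpha-x_0)/c\}<1/c$, and this fractional part then equals $\{n^\alpha\}/c$. Therefore
\begin{equation}\label{eq:crit}
v\text{ is a solution}\iff\{(n^\alpha-x_0)/c\}\in I(z(v)).
\end{equation}
The functions $l,r,w$ are Lipschitz, $w$ has compact support, and $\int_{\R^d}w=1/c$ by Fubini's theorem. If $d=1$, then $w(z)>0$ exactly when $z\in J$.

Since $|z_i(v)|\ge(\theta_in)^{\alpha-1}|m_i-\theta_in|$, there is a constant $K$ such that
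\begin{equation}\label{eq:near}
w(z(v))>0\ \Longrightarrow\ |m_i-\theta_in|\le Kn^{1-\alpha}\quad(1\le i\le d).
\end{equation}
This applies in particular to every solution. We shall compare $R(N)$ with
\[
W(N)=\sum_{v\in\N^{1+d},\ n\le N}w(z(v)).
\]
Write $R_0(M)=R(M)-R(M/2)$ and $W_0(M)=W(M)-W(M/2)$.

For real $M\ge1$ and $v\in\Z^{1+d}$, set
\[
T_Mv=\bigl(n/M,\ M^{\alpha-1}(m_1-\theta_1n),\dots,M^{\alpha-1}(m_d-\theta_dn)\bigr),\qquad|v|_M=|T_Mv|,
\]
\[
B(M)=\#\{v\in\Z^{1+d}\colon|v|_M\le1\},\qquad B^*(N)=\max_{1\le M\le N}B(M).
\]
The lattice $T_M\Z^{1+d}$ has determinant $M^{-\kappa}$. By Lemma~\ref{lem:lat}(i), for each fixed $\rho>0$,
\begin{equation}\label{eq:B}
\#\{v\in\Z^{1+d}\colon|v|_M\le\rho\}\asymp B(M)\gg M^\kappa.
\end{equation}
By \eqref{eq:near}, only vectors with $|v|_M\ll1$ contribute to $R_0(M)$ and $W_0(M)$, so both are $O(B(M))$. If $M$ is large, $M/2\le n\le M$ and $|v|_M\ll1$, then $v\in\N^{1+d}$, and Taylor's theorem gives
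\begin{equation}\label{eq:taylor}
z(v)=Z(T_Mv)+O(M^{-\alpha}),
\end{equation}
where $Z(\tau,\xi_1,\dots,\xi_d)=(g_i\tau^{\alpha-1}\xi_i)_{i=1}^d$ and $g_i=\alpha a_i^{1-1/\alpha}$.

From now on $C=(2d+3)\alpha/(\alpha-1)$. Given $0<\eta\le1/(4C^2)$, we call $M$ \textit{$\eta$-regular} if there is $v_0\in\Z^{1+d}$, with first coordinate $q$, such that
\begin{equation}\label{eq:reg}
|v_0|_M\le M^{-2\eta}\qquad\text{and}\qquad q\ge M^{1-C\eta}.
\end{equation}

\begin{proposition}\label{prop:local}
Fix $0<\eta\le1/(4C^2)$. There is $\delta>0$ such that
\[
R_0(M)=W_0(M)+O(M^{-\delta}B(M))
\]
for all large $\eta$-regular $M$.
\end{proposition}

\begin{proof}
For $v\in\N^{1+d}$ with $M/2<n\le M$, put
\[
F(v)=\mathbf 1_{I(z(v))}\bigl(\{(n^\alpha-x_0)/c\}\bigr)-w(z(v)),
\]
and put $F(v)=0$ for all other $v\in\Z^{1+d}$. Take $v_0$ as in \eqref{eq:reg}, and let $L=\lfloor M^\eta\rfloor$. By \eqref{eq:crit},
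\[
R_0(M)-W_0(M)=\sum_{v\in\Z^{1+d}}G(v),\qquad G(v)=\frac1L\sum_{j=1}^LF(v+jv_0).
\]
We have $|G|\le1$. Also $G(v)=0$ unless $M/2-Lq<n\le M$ and $|v|_M\le K_1$, where $K_1$ is a constant. Consider only such $v$.

Suppose that $M/2<n\le M-Lq$. Then \eqref{eq:taylor} gives $z(v+jv_0)=z(v)+O(M^{-\eta})$ for $1\le j\le L$. So the intervals $I(z(v+jv_0))$ all lie between two subintervals of $[0,1)$, possibly empty, which do not depend on $j$ and have length $w(z(v))+O(M^{-\eta})$. Since $M^{1-C\eta}\le q\le M^{1-2\eta}$, Lemma~\ref{lem:disc} gives $G(v)\ll M^{-\delta}$ for some $0<\delta\le\eta$. By \eqref{eq:B}, these $v$ contribute $O(M^{-\delta}B(M))$.

For the remaining $v$, the coordinate $n$ lies in one of two half-open intervals of length $Lq$. Let $S$ be the set of vectors belonging to one of them. The translates $S+jLv_0$ with $0\le j<L$ are disjoint, as their first coordinates show. Their elements satisfy $|v|_M\le K_1+1$. Hence $\#S\ll B(M)/L$, which completes the proof.
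\end{proof}

The next proposition requires no Diophantine hypothesis.

\begin{proposition}\label{prop:global}
For every $1<\alpha<1+1/d$ there is $\delta>0$ such that
\[
R(N)=W(N)+O(N^{-\delta}B^*(N)).
\]
\end{proposition}

\begin{proof}
Here $\kappa>0$. Fix $0<\eta\le1/(4C^2)$ with $2(d+1)\eta<\kappa$. We claim that, for some $\delta_1>0$ and all large $M$,
\begin{equation}\label{eq:claim}
R_0(M)-W_0(M)\ll M^{-\delta_1}B^*(M).
\end{equation}
By Proposition~\ref{prop:local} we may assume that $M$ is not $\eta$-regular. Let $S=\{v\in\Z^{1+d}\colon|v|_M\le M^{-2\eta}\}$. Lemma~\ref{lem:lat}(i) gives $\#S\gg M^{-2(d+1)\eta}B(M)$, so $\#S>1$ by \eqref{eq:B}. Since $S=-S$, every $v\in S$ has $|n|<M^{1-C\eta}$.

Put $M'=M^{1-C\eta/\alpha}\in[1,M]$. For $v\in S$,
\[
|v|_{M'}\le\max\Bigl(\frac{M^{1-C\eta}}{M'},\ \Bigl(\frac{M'}M\Bigr)^{\alpha-1}\Bigr)=M^{-C\eta(\alpha-1)/\alpha}=M^{-(2d+3)\eta}.
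\]
Lemma~\ref{lem:lat}(ii), applied to $T_{M'}\Z^{1+d}$, now yields
\[
B^*(M)\ge B(M')\gg M^{(2d+3)\eta}\,\#S\gg M^\eta B(M).
\]
As $R_0(M)$ and $W_0(M)$ are $O(B(M))$, this proves \eqref{eq:claim}.

Sum \eqref{eq:claim} over those $M=N/2^j$ $(j\ge0)$ with $M\ge N^{\kappa/2}$. By \eqref{eq:near}, the remaining $n$ contribute $O(N^{\kappa/2})$ to $R(N)$ and $W(N)$. This is $O(N^{-\kappa/2}B^*(N))$ by \eqref{eq:B}.
\end{proof}

The last proposition is used only for Theorem~\ref{thm:exp}(ii). It allows us to prescribe both sides of the condition in \eqref{eq:crit} at finitely many multiples of a convergent.

\begin{proposition}\label{prop:cf}
Let $d=1$, $\alpha_*>2$ and $X\in\N$. Suppose that $a^{1/\alpha_*}=[A_0;A_1,A_2,\dots]$ is irrational and that $1^{\alpha_*},\dots,X^{\alpha_*}$ are linearly independent over $\Q$. Let $\Delta\ne0$, $\phi_1,\dots,\phi_X\in\R$ and $\epsilon>0$. Then there are convergents $p/q=[A_0;A_1,\dots,A_j]$ with $j$ arbitrarily large, and $A\in\N$ depending on $j$, with the following property. Whenever the continued fraction of $a^{1/\alpha}$ begins with $A_0,\dots,A_j,A$, we have
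\begin{equation}\label{eq:presc}
|(xp)^\alpha-a(xq)^\alpha-x^{\alpha_*}\Delta|<\epsilon,\qquad\Bigl\|\frac{(xq)^\alpha-x_0}c-\phi_x\Bigr\|<\epsilon
\end{equation}
for $x=1,\dots,X$.
\end{proposition}

\begin{proof}
By Kronecker's theorem there is $H$ such that the points $(ux^{\alpha_*}/c)_{x=1}^X$, with real $u\in[0,H]$, are $\epsilon/2$-dense in $(\R/\Z)^X$. The same holds for every translate of this set.

Let $p/q$ run through the convergents for which $p/q-a^{1/\alpha_*}$ has the sign of $\Delta$, with $q\to\infty$. For fixed $\alpha\ne\alpha_*$, the quantity $p^\alpha-aq^\alpha$ tends to $\pm\infty$, with opposite signs on the two sides of $\alpha_*$. Hence there is $\alpha_0=\alpha_*+o(1)$ with $p^{\alpha_0}-aq^{\alpha_0}=\Delta$.

For $|u|\le H+1$ define $\alpha(u)$ by $q^{\alpha(u)}=q^{\alpha_0}+u$. Then $\alpha'(u)\asymp q^{-\alpha_0}/\log q$. Uniformly in $u$ and $x\le X$, it follows that
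\begin{align*}
(xq)^{\alpha(u)}&=x^{\alpha(u)}(q^{\alpha_0}+u)=(xq)^{\alpha_0}+ux^{\alpha_*}+o(1),\\
p^{\alpha(u)}-aq^{\alpha(u)}&=(q^{\alpha_0}+u)\bigl((p/q)^{\alpha(u)}-a\bigr)=\Delta+o(1).
\end{align*}
By the choice of $H$, \eqref{eq:presc} holds with $\alpha=\alpha(u)$ for all $u$ in an interval of length $\gg1$. The corresponding numbers $a^{1/\alpha(u)}$ fill an interval $\Theta$ of length $\gg q^{-\alpha_0}/\log q$. By the second formula, the points of $\Theta$ are at distance $\asymp q^{-\alpha_0}$ from $p/q$, on the same side as $a^{1/\alpha_*}$.

The numbers whose expansion begins with $A_0,\dots,A_j,A$ form an interval of length $\asymp(Aq)^{-2}$ at distance $\asymp(Aq^2)^{-1}$ from $p/q$. As $A$ varies, the closures of these intervals cover all points within $1/(2q^2)$ of $p/q$ on that side. Choose $A$ so that the closure contains the midpoint of $\Theta$. Then $A\asymp q^{\alpha_0-2}$, and the interval has length $\ll q^{2-2\alpha_0}=o(q^{-\alpha_0}/\log q)$. For large $q$ it lies inside $\Theta$.
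\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:sys}]
(i) Assume \eqref{eq:D}. The dual of the lattice $T_M\Z^{1+d}$ is
\[
\Gamma_M^*=\{(M(h_0+h\cdot\theta),\ M^{1-\alpha}h)\colon h_0\in\Z,\ h\in\Z^d\}.
\]
The length of its shortest non-zero vector tends to infinity. Otherwise, for some $A$ and arbitrarily large $M$, there would be $h\ne0$ with $\|h\cdot\theta\|\le A/M$ and $|h|\le AM^{\alpha-1}$. Linear independence would force $|h|\to\infty$ while $|h|^{1/(\alpha-1)}\|h\cdot\theta\|$ stays bounded, contrary to \eqref{eq:D}.

Let $\varphi$ be smooth with compact support. Since $\widehat\varphi$ decays rapidly and the separation of $\Gamma_M^*$ tends to infinity, Poisson summation gives
\[
M^{-\kappa}\sum_{v\in\Z^{1+d}}\varphi(T_Mv)=\sum_{\zeta\in\Gamma_M^*}\widehat\varphi(\zeta)\longrightarrow\int\varphi.
\]
By approximation from above and below, the left side tends to $\int\varphi$ for every Riemann integrable $\varphi$ with compact support. In particular $B(M)\ll M^\kappa$, so $B^*(N)\ll N^\kappa$. Taking $\varphi(\tau,\xi)=\mathbf 1_{(1/2,1]}(\tau)\,w(Z(\tau,\xi))$ and using \eqref{eq:taylor}, we get
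\[
\frac{W_0(M)}{M^\kappa}\longrightarrow\frac1{c\,g_1\cdots g_d}\int_{1/2}^1\tau^{\kappa-1}\,d\tau=(1-2^{-\kappa})\mathfrak c.
\]
Dyadic summation gives $W(N)\sim\mathfrak cN^\kappa$, and Proposition~\ref{prop:global} gives $R(N)\sim\mathfrak cN^\kappa$.

Now assume that \eqref{eq:D} fails. Then there are $A>0$ and infinitely many $h$ for which $Y=1/\|h\cdot\theta\|$ satisfies $|h|\le(AY)^{\alpha-1}$. Here $Y$ is finite by linear independence, and $Y\to\infty$. Fix $j\in\N$ with $dK(A/j)^{\alpha-1}<1/4$. A solution with $(j+\frac14)Y\le n\le(j+\frac34)Y$ would satisfy, by \eqref{eq:near},
\[
\frac14\le\|n/Y\|=\|n\,h\cdot\theta\|\le d|h|Kn^{1-\alpha}\le dK(A/j)^{\alpha-1}<\frac14.
\]
So $R((j+\frac14)Y)=R((j+\frac34)Y)$ for arbitrarily large $Y$, and $R(N)/N^\kappa$ has no finite positive limit.

(ii) The functions $1,a_1^{1/\alpha},\dots,a_d^{1/\alpha}$ of $\alpha$ are linearly independent over $\R$. By Theorem~\ref{thm:VWA}, $\theta$ is not very well approximable for the exponents in question. If $\alpha<1+1/d$, then $1/(\alpha-1)>d$, so \eqref{eq:D} holds. This implies the linear independence in (i), and (i) applies. If $\alpha>1+1/d$, the inequalities in \eqref{eq:near} hold for only finitely many $n$.

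(iii) The hypothesis says that $I(0)\ne\emptyset$, that is, $w(0)>0$. Let $0<\rho<\frac12\min(1,\theta_1,\dots,\theta_d)$ and $1\le M\le N$. A non-zero $v$ with $|v|_M\le\rho$ has $n\ne0$, so half of these vectors have $1\le n\le N$. For them, $m_i\asymp n$ is positive and
\[
|z_i(v)|\ll n^{\alpha-1}|m_i-\theta_in|\le\rho,
\]
with a constant independent of $\rho$. Fix $\rho$ so small that this forces $w(z(v))\ge w(0)/2$. Then \eqref{eq:B} gives $W(N)+1\gg B(M)$ for all $1\le M\le N$. By Proposition~\ref{prop:global}, $R(N)\gg B^*(N)\gg N^\kappa$ for large $N$.
\end{proof}

In the rest of the paper $d=1$, $\theta=a^{1/\alpha}$ and $g=g_1$. We first dispose of rational $\theta$, say with denominator $q$. By \eqref{eq:near}, every solution $(n,m)$ with large $n$ has $m=\theta n$, so $q\mid n$ and $z=0$. By \eqref{eq:crit} and the uniform distribution of $((qx)^\alpha/c)_{x\in\N}$,
\begin{equation}\label{eq:rat}
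\theta\in\Q\ \Longrightarrow\
\begin{cases}
R(N)\sim w(0)N/q\ \text{ and }\ \mu(\alpha)=\infty&\text{if }-1<b<a,\\
R(N)=O(1)\ \text{ and }\ \mu(\alpha)\le1&\text{otherwise}.
\end{cases}
\end{equation}
If $\theta$ is irrational, then $\mu(\alpha)\ge2$, because its convergents lie alternately on either side of it.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For rational $\theta$, condition \eqref{eq:D1} fails, and by \eqref{eq:rat} there is no finite positive limit. Everything else, apart from the dimension, is Theorem~\ref{thm:sys} with $d=1$.

Condition \eqref{eq:D1} fails exactly when $|\theta-p/q|\ll q^{-\alpha/(\alpha-1)}$ for infinitely many $(p,q)$. The function $\alpha/(\alpha-1)$ is decreasing. So \eqref{eq:Jarnik} with $\gamma=t/(t-1)$ gives the upper bound $2-2/t$. For $s<t'<t$, Lemma~\ref{lem:cantor} with $U=(t',t)$ and $\gamma=t'/(t'-1)$ gives the lower bound $2-2/t'$. Let $t'\to t$.
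\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}\textup{(i)}]
By \eqref{eq:rat} we may assume that $\theta$ is irrational. Write $\mu=\mu(\alpha)$. A solution $(n,m)$ has $m^\alpha-an^\alpha\in J$. Hence $m/n-\theta\in J^*$, and $|m/n-\theta|\le Kn^{-\alpha}$ by \eqref{eq:near}. So solvability implies $\mu\ge\alpha$. It remains to prove \eqref{eq:limsup} for $\mu\ge\alpha$, since its right side is positive when $\mu>\alpha$.

\emph{Upper bound.} If $\mu=\infty$, use $R(N)\le N$. Otherwise fix $\gamma>\mu$. The solutions counted by $R_0(M)$ lie in a parallelogram $|v|_M\ll1$ of area $O(M^{2-\alpha})$. If it contains two linearly independent integer vectors, then it contains $O(M^{2-\alpha})$ integer points, by Pick's theorem applied to their convex hull. If not, any solutions in it are multiples of a single $(q,p)\in\N^2$ with $p/q-\theta\in J^*$. As $\gamma>\mu$, we have $|p-\theta q|\gg q^{1-\gamma}$, so the number of these multiples is
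\[
\ll\min(M/q,\ M^{1-\alpha}q^{\gamma-1})\le(M/q)^{1-1/\gamma}(M^{1-\alpha}q^{\gamma-1})^{1/\gamma}=M^{1-\alpha/\gamma}.
\]
Sum over dyadic $M$ and let $\gamma\to\mu$.

\emph{Lower bound.} If $\mu=\alpha$, then $\alpha>2$ and the right side of \eqref{eq:limsup} is $0$. Otherwise fix $\alpha<\gamma<\mu$. There are $z_0\in J\setminus\{0\}$ and infinitely many $(p,q)\in\N^2$ such that $p-\theta q$ has the sign of $z_0$ and $|p-\theta q|\le q^{1-\gamma}$. For each such pair define $X>0$ and $M$ by
\[
gq^{\alpha-1}(p-\theta q)X^\alpha=z_0,\qquad M=4qX/3.
\]
Then $X\gg q^{\gamma/\alpha-1}$, so $M\to\infty$ and $X\gg M^{1-\alpha/\gamma}$. The vector $v_1=(q,p)$ satisfies
\[
T_Mv_1=X^{-1}P,\qquad P=\bigl(3/4,\ (4/3)^{\alpha-1}z_0/g\bigr),\qquad Z(P)=z_0.
\]
Its first $\lfloor X\rfloor$ multiples have bounded norm, so $B(M)\gg X$ by \eqref{eq:B}.

Fix $0<\eta\le1/(4C^2)$ with $3\eta<1-\alpha/\gamma$, and put $v_0=\lceil XM^{-3\eta}\rceil v_1$. Then $T_Mv_0=(1+o(1))M^{-3\eta}P$. Since $C>3$, the number $M$ is $\eta$-regular when $q$ is large.

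Moreover $T_M(\lfloor X\rfloor v_1)\to P$. By \eqref{eq:taylor}, if $\rho>0$ is small and fixed, every vector $\lfloor X\rfloor v_1+v$ with $|v|_M\le\rho$ contributes at least $w(z_0)/2$ to $W_0(M)$. Hence $W_0(M)\gg B(M)$. Proposition~\ref{prop:local} and \eqref{eq:B} give
\[
R_0(M)\gg B(M)\gg\max(M^{2-\alpha},\ M^{1-\alpha/\gamma})
\]
for arbitrarily large $M$. Let $\gamma\to\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
(i) For rational $\theta$ use \eqref{eq:rat}. For irrational $\theta$ we have $\mu(\alpha)\ge2>\alpha$, and Theorem~\ref{thm:exp}(i) applies.

(ii) If $\alpha>s$ and the equation is solvable, then $\mu(\alpha)>s$. By \eqref{eq:Jarnik}, both sets have dimension at most $2/s$. Now take $\gamma\in(s,t)$ so close to $s$ that $U=(s,\gamma)$ contains no integer, and let $E$ be given by Lemma~\ref{lem:cantor}. For $\alpha\in E$, every admissible equation has $\mu(\alpha)\ge\gamma>\alpha$, and is therefore solvable. So both sets have dimension at least $2/\gamma$. Let $\gamma\to s$.
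\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}\textup{(ii)}]
We may assume that the given interval $U$ contains no integer. We construct the continued fraction of $\theta=a^{1/\alpha}$ in stages, starting from a finite block which forces $\alpha\in U$. Fix $z_0\in J\setminus\{0\}$.

At stage $k$, extend the current block by an infinite sequence of $1$'s and $2$'s, obtaining a number $a^{1/\alpha_*}$. There are uncountably many choices, while each non-trivial finite sum $\sum_xh_xx^\alpha$ with $h_x\in\Z$ has at most countably many zeros. So we can make $1^{\alpha_*},2^{\alpha_*},\dots$ linearly independent over $\Q$. We apply Proposition~\ref{prop:cf} with $\Delta=\Delta_k$, with $\epsilon<|\Delta_k|/2$, and with $j$ beyond the current block. We call the resulting convergent $p_k/q_k$, and take $A_0,\dots,A_j,A$ as the new block. The parameters are specified below.

In the limit $\theta$, all but finitely many of the partial quotients other than the inserted $A$'s are at most $2$. By Legendre's theorem and the usual lower bound for the error of a convergent, $|m/n-\theta|\gg n^{-2}$ whenever $m/n$ is not one of the $p_k/q_k$. As $\alpha>2$, such pairs give only finitely many solutions, by \eqref{eq:near}. Also, \eqref{eq:presc} with $x=1$ shows that $p_k/q_k-\theta$ has the sign of $\Delta_k$ and
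\begin{equation}\label{eq:marked}
q_k^\alpha|p_k/q_k-\theta|\asymp|p_k^\alpha-aq_k^\alpha|\asymp|\Delta_k|
\end{equation}
uniformly in $k$.

\emph{The solvable example.} Take $\Delta_k=z_0$ and $X=1$, and let $\phi_1$ be the midpoint of $I(z_0)$. For small $\epsilon$, \eqref{eq:presc} and \eqref{eq:crit} show that each $(q_k,p_k)$ is a solution. The preceding paragraph gives $0<\nu(\alpha)<\infty$, and hence $\mu(\alpha)=\alpha$.

\emph{The unsolvable example.} Take $\Delta_k=z_0/k$, and choose $X$ with $X^2|\Delta_k|/2>\sup_{z\in J}|z|$. For $x>X$ we then have $x^\alpha(p_k^\alpha-aq_k^\alpha)\notin J$, so $(xq_k,xp_k)$ is not a solution. Since $c$ and $ac$ are distinct positive integers, $w(z)\le1/\max(c,ac)\le1/2$. Thus $I(z)\subseteq[l(z),l(z)+\frac12]$ for all $z$. For $x\le X$ put
\[
\phi_x=l(x^{\alpha_*}\Delta_k)-\tfrac14.
\]
For small $\epsilon$, \eqref{eq:presc} and \eqref{eq:crit} show that $(xq_k,xp_k)$ is not a solution for $x\le X$ either. Hence the equation is not solvable in $\PS(\alpha)$, although $\nu(\alpha)=0$ by \eqref{eq:marked}. The latter gives $\mu(\alpha)\ge\alpha$, and part (i) then gives $\mu(\alpha)=\alpha$.
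\end{proof}

\end{document}
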